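# Global solutions of the semidiscrete stochastic heat equation: the full weak-disorder phase, and all slopes at once

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hurth, Khanin and Navarro Lameda proved uniqueness and attraction for stationary solutions of the stochastic heat equation on $\mathbb Z^d$, $d\ge3$, assuming small coupling, zero slope and stretched-exponential growth. We prove both statements whenever weak disorder holds, for any slope and all subexponential corrections. In the interior of the weak-disorder region we prove almost sure versions, simultaneously for all slopes and without stationarity or adaptedness. Throughout the $L^2$ phase we classify all nonnegative global solutions, with no growth condition.

## 1. Introduction

### 1.1 Setting

Let $d\ge3$ and $\beta>0$, and let $(B^x)_{x\in\mathbb Z^d}$ be independent two-sided Brownian motions, with law $\mathbb P$. With $\mathsf e$ ranging over the $2d$ unit vectors, consider the Itô equation
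$$du(x,t)=\frac1{2d}\sum_{\mathsf e}\big(u(x+\mathsf e,t)-u(x,t)\big)\,dt+\beta u(x,t)\,dB^x_t .$$
Let $Z_{x,s}^{y,t}>0$ be its Feynman–Kac kernel, recalled in §2. The solution with data $f$ at time $s$ is $u_f^s(y,t)=\sum_xf(x)Z_{x,s}^{y,t}$ [CM].

For a given realization of the noise, a *global solution* is a function $u:\mathbb Z^d\times\mathbb R\to[0,\infty)$ with
$$u(y,t)=\sum_xu(x,s)Z_{x,s}^{y,t}\qquad\text{for all }y\text{ and }s<t.$$
It is either identically zero or strictly positive. A positive function $f$ has *slope* $b\in\mathbb R^d$ if $\log f(x)=b\cdot x+o(|x|)$. Put
$$f_b(x)=e^{b\cdot x},\qquad\lambda(b)=\frac1d\sum_{i=1}^d(\cosh b_i-1),\qquad v_b=\nabla\lambda(b).$$
The map $b\mapsto v_b$ is a diffeomorphism of $\mathbb R^d$.

The process $W_t^b=e^{-\lambda(b)t}u_{f_b}^{-t}(0,0)$ is a positive martingale of mean one. *Weak disorder holds at slope $b$* if $\mathbb P(W^b_\infty>0)>0$. Let $\beta_c(b)$ be the supremum of the couplings for which this happens, and set
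$$\mathcal W=\{b\in\mathbb R^d:\beta<\beta_c(b)\}.$$
Let $\beta_2>0$ be the threshold for $L^2$-boundedness of $W^0$. Lemma 2 shows that, **for every $\beta$, the set $\mathcal W$ is open and has bounded complement**, and that **$\mathcal W=\mathbb R^d$ if $\beta<\beta_2$.**

### 1.2 Previous results

The best previous result on this problem is due to Hurth, Khanin and Navarro Lameda [HKN]. They take $\beta$ sufficiently small, $b=0$, and data with $|\log f(x)|\le c|x|^{1-\epsilon}$. They prove attraction in probability, and uniqueness among adapted stationary solutions in this growth class. They leave open nonzero slopes, the whole $L^2$ phase and the whole weak-disorder phase. Their motivation is the conjecture of Bakhtin and Khanin [BK], which they state as follows: almost surely, for every slope, there is a unique stationary global solution up to normalization.

Other results in $d\ge3$ require spatially stationary data or moment bounds [Ki, GH, Ch, JKKM]. For continuum models, uniqueness at a fixed slope is known in $d=1$ [BL, Li], and [Li] proves existence in higher dimensions.

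The proof in [HKN] rests on a factorization of the point-to-point partition function. For discrete-time polymers, Junk [J3] proved factorization beyond the $L^2$ phase for endpoints at distance up to $n^{3/4-\epsilon}$, together with moment bounds for bridges of small velocity. Junk and Lacoin [JL] proved factorization on the diffusive scale in the whole weak-disorder phase, which in that model contains the critical point. They state factorization at distance $o(n)$ as a conjecture for $\beta<\beta_c$, and expect that it needs a stronger restriction at $\beta_c$. Our proofs do not use factorization.

### 1.3 New results

**Theorem A.** *Suppose weak disorder holds at slope $b$; the case $\beta=\beta_c(b)$ is not excluded. Then*
$$V^b(x,t)=\lim_{s\to-\infty}e^{\lambda(b)s}u^s_{f_b}(x,t)$$
*has a version that is almost surely a positive global solution, and $V^b(\cdot,t)$ has slope $b$ almost surely. Moreover:*

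1. *For every $f$ of slope $b$ and every $y$,*
$$\frac{u^0_f(y,t)}{u^0_f(0,t)}-\frac{V^b(y,t)}{V^b(0,t)}\longrightarrow0\quad\text{in probability as }t\to\infty.$$
2. *Let $u$ be a random positive global solution. Suppose that $u(\cdot,s)/u(0,s)$ has slope $b$ almost surely, is independent of the noise increments after $s$, and has a law not depending on $s$. Then $u=u(0,0)V^b/V^b(0,0)$ almost surely.*

For $b=0$ this contains both main theorems of [HKN].

**Theorem B.** *Let $\beta>0$. Almost surely there are positive global solutions $(U^b)_{b\in\mathcal W}$, with $U^b(0,0)=1$, such that the following hold simultaneously for all $b\in\mathcal W$ and all $(x,t)$.*

1. *If $T\to\infty$ and $y/T\to v_b$, then $Z_{y,-T}^{x,t}/Z_{y,-T}^{0,0}\to U^b(x,t)$. The map $b\mapsto U^b(x,t)$ is locally Hölder continuous.*
2. *$\log U^b(x,t)=b\cdot x+O(\log^2|x|)$ as $|x|\to\infty$.*
3. *For every $f$ of slope $b$, $\;u_f^s(x,t)/u_f^s(0,0)\to U^b(x,t)$ as $s\to-\infty$.*
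4. *If a global solution satisfies $u(x,t_0)\le e^{b\cdot x+o(|x|)}$ at a single time $t_0$, then $u=u(0,0)U^b$.*
5. *If $\mathcal W=\mathbb R^d$, in particular if $\beta<\beta_2$, then every global solution equals $\int U^b\,\nu(db)$ for a unique finite Borel measure $\nu$ on $\mathbb R^d$.*

Here $b$, $f$ and $u$ may depend arbitrarily on the noise. By part 1, $U^b$ is stationary up to normalization. Thus the lattice version of the Bakhtin–Khanin conjecture holds for all $\beta<\beta_2$, and for every $\beta$ it holds for all slopes outside a compact set. There are no exceptional slopes in $\mathcal W$, in contrast with the planar inverse-gamma polymer [BFS].

**Corollary C.** *Let $\beta<\beta_c(0)$. If $u$ is a random global solution and the sequence $(u(0,n))_{n\ge0}$ is stationary, then $u=u(0,0)U^0$ almost surely.*

So the growth and adaptedness hypotheses in the uniqueness theorem of [HKN] can both be dropped. We make no claim about slopes at which weak disorder fails.

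Theorem A follows from a differential inequality for a relative entropy, in the spirit of Li and Yau [LY]. Theorem B follows from a multiscale exchange of paths, based on the cancellation idea of Karlin and McGregor [KM], together with a straightness argument of Newman's type [Ne].

## 2. Preliminaries

Reverse time by setting $\omega^x_t=-B^x_{-t}$. Under $P^b_x$, let $X$ be the walk started at $x$ that jumps by $\mathsf e$ at rate $a_{\mathsf e}=\exp(b\cdot\mathsf e)/2d$. Its mean velocity is $v_b$. Write $P^b=P^b_0$, $p^b_t(z)=P^b(X_t=z)$ and $p_t=p_t^0$. Define
$$M_{s,t}=\exp\Big(\beta\int_s^td\omega_r^{X_r}-\frac{\beta^2}2(t-s)\Big),\qquad Z^b_{s,t}(x,y)=E^b[M_{s,t};X_t=y\mid X_s=x].$$
The integral is a finite sum of Brownian increments. With $Z=Z^0$, the kernel of §1 is $Z^{x,-s}_{y,-t}=Z_{s,t}(x,y)$, and
$$Z^b_{s,t}(x,y)=e^{b\cdot(y-x)-\lambda(b)(t-s)}Z_{s,t}(x,y),\qquad W^b_t=E^b[M_{0,t}].\tag{1}$$
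Global solutions $u$ correspond to *harmonic functions* $h(x,s)=u(x,-s)$, which satisfy $h(\cdot,s)=Z_{s,t}h(\cdot,t)$.

### Random walk estimates

The coordinates of $X_t$ are independent. Their characteristic functions are $\exp(-\sigma_j^2(1-\cos k)+im_j\sin k)$, where $\sigma_j^2=t\cosh(b_j)/d$ and $|m_j|\le\sigma_j^2$. Fourier inversion therefore gives the local limit theorem uniformly in $b\in\mathbb R^d$. With $\Sigma_b=\prod_j(\cosh b_j)^{1/2}$,
$$\max_zp_t^b(z)\le \frac{C}{\Sigma_bt^{d/2}},\qquad p^b_t(z)\ge\frac{c_L}{\Sigma_bt^{d/2}}\quad\text{if }|z-tv_b|\le L\sqrt t,\ t\ge t_L.\tag{2}$$
Chernoff's bound gives, also uniformly in $b$,
$$P^b(|X_t-tv_b|\ge\rho)\le C\exp\Big(-c\min\Big\{\rho,\frac{\rho^2}{t(1+|v_b|)}\Big\}\Big).\tag{3}$$

### Three elementary facts

- **(S1)** Brownian scaling identifies the model with rates $a$, coupling $\beta$ and duration $ct$ with the model with rates $ca$, coupling $\sqrt c\,\beta$ and duration $t$.
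- **(S2)** Lowering the coupling is a conditional expectation. Indeed, write the noise as a sum of two independent parts and integrate one out.
- **(S3)** For a deterministic piecewise constant lattice path $Y$, the weight of $X+Y$ is the weight of $X$ in a shifted noise, which has the same law as $\omega$.

The next two lemmas adapt arguments from [J2] and [J1, FJ], respectively.

**Lemma 1.** *If weak disorder holds at $b$, then $\sup_t\mathbb E(W_t^b)^\alpha<\infty$ for some $\alpha>1$.*

*Proof.* Drop $b$ from the notation, and let $\mathcal F_t$ be generated by $\omega$ on $[0,t]$. Decomposing at time $t$ and using Fatou's lemma gives $\mathbb E[W_\infty\mid\mathcal F_t]\ge W_t\,\mathbb EW_\infty$. So the continuous martingale $W$ is uniformly integrable.

Let $\tau$ be its hitting time of a level $A>1$. Then $A\,\mathbb P(\tau<\infty)=\mathbb E[W_\infty;\tau<\infty]\to0$ as $A\to\infty$. Choose $A$, and then $\alpha\in(1,2]$, with $A^\alpha\mathbb P(\tau<\infty)\le\frac12$.

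On $\{\tau\le t\}$ and given $\mathcal F_\tau$, the variable $W_t/A$ is a convex combination of copies of $W_{t-\tau}$. Jensen's inequality and the monotonicity of $\mathbb EW_t^\alpha$ in $t$ give $\mathbb EW_t^\alpha\le A^\alpha+\frac12\mathbb EW_t^\alpha$. Since $\mathbb EW_t^2\le e^{\beta^2t}<\infty$, the claim follows. ∎

**Lemma 2.** *The set $\mathcal W$ is open, has bounded complement, and equals $\mathbb R^d$ if $\beta<\beta_2$. If $K\subset\mathcal W$ is closed in $\mathbb R^d$, there are $\beta'>\beta$ and $\alpha>1$ such that, at coupling $\beta'$,*
$$\sup_{b\in K}\sup_t\mathbb E\big(W_t^{b,\beta'}\big)^\alpha<\infty.\tag{4}$$

*Proof.* Let $b_0\in\mathcal W$. Choose $\beta<\beta'<\beta''$ with weak disorder at slope $b_0$ and coupling $\beta''$. Put $c=e^{-|b-b_0|}$, so that $a_{\mathsf e}(b)\ge ca_{\mathsf e}(b_0)$. The $b$-walk is then the sum of a walk with rates $ca(b_0)$ and an independent walk. By (S3), (S2), (S1) and Jensen's inequality,
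$$\mathbb E(W_t^{b,\beta'})^\alpha\le\mathbb E(W_{ct}^{b_0,\beta''})^\alpha\qquad\text{if }\beta'\le\sqrt c\,\beta''.$$
By Lemma 1, (4) holds on a neighbourhood of $b_0$. In particular $\mathcal W$ is open.

Next, $\sup_t\mathbb E(W^b_t)^2=E\,e^{\beta^2\ell}$, where $\ell$ is the total time that two independent $b$-walks spend together. This time is exponentially distributed with mean
$$G(b)=\int_{[-\pi,\pi]^d}\Big(\frac2d\sum_j\cosh(b_j)(1-\cos k_j)\Big)^{-1}\frac{dk}{(2\pi)^d}.$$
Hence $\beta_c(b)\ge G(b)^{-1/2}\ge G(0)^{-1/2}=\beta_2$. By dominated convergence, $G(b)\to0$ as $|b|\to\infty$. So (4) holds outside a large ball, with $\alpha=2$ and $\beta'=2\beta$. Cover the rest of $K$ by finitely many neighbourhoods and take the smallest $\alpha$ and $\beta'$. ∎

### Lower tails and bridges

For a probability measure $\pi$ on paths, let $Y=\int M_{0,t}\,d\pi$ and $\operatorname{Ent}Y=\mathbb E[Y\log Y]$. Write $\int_0^t d\omega_r^{X_r}=\xi(\chi_X)$, where $\xi$ is the isonormal process on $L^2([0,t]\times\mathbb Z^d)$ and $\chi_X(r,x)=\mathbf 1\{X_r=x\}$. Note that $\|\chi_X\|^2=t$.

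Conditioning $Y$ on the first $n$ coordinates $\xi_i$ of $\xi$ in an orthonormal basis gives
$$Y^{(n)}=\int\exp\Big(\sum_{i\le n}\big(\sqrt{\gamma_i}\,\xi_i\sigma_i-\tfrac12\gamma_i\sigma_i^2\big)\Big)d\pi,\tag{5}$$
where $\gamma_i=\beta^2$ and the $\sigma_i$ are the coordinates of $\chi_X$. We have $Y^{(n)}\to Y$ almost surely and in $L^2$, and $\operatorname{Ent}Y^{(n)}\uparrow\operatorname{Ent}Y$.

We use Ehrhard's inequality [Eh] in the following form, as in [PV]. If $F$ is a convex function of a standard Gaussian vector and $\Phi$ is the normal distribution function, then $s\mapsto\Phi^{-1}(\mathbb P(F\le s))$ is concave.

**Lemma 3.** *If $\operatorname{Ent}Y\le A$, then $\mathbb P(Y<e^{-r})\le Ce^{-r^2/C}$ for all $r\ge0$, where $C$ depends only on $A$.*

*Proof.* It suffices to treat a nonconstant $Y^{(n)}$. For $R>1$,
$$1=\mathbb EY^{(n)}\le\tfrac12+R\,\mathbb P(Y^{(n)}>\tfrac12)+\frac{A+1}{\log R}.$$
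So $\mathbb P(Y^{(n)}>\frac12)\ge2\delta$ for some $\delta=\delta(A)\in(0,\frac14)$. Also $\mathbb P(Y^{(n)}>1/\delta)\le\delta$.

Since $\log Y^{(n)}$ is convex in $\xi$, the function $\psi(s)=\Phi^{-1}(\mathbb P(\log Y^{(n)}\le s))$ is concave. It satisfies
$$\psi(-\log2)\le\Phi^{-1}(1-2\delta)<\Phi^{-1}(1-\delta)\le\psi(\log(1/\delta)).$$
Hence $\psi(-r)\le C-cr$ for $r\ge\log2$, which proves the lemma. ∎

**Proposition 4.** *Let $K\subset\mathcal W$ be closed in $\mathbb R^d$. There are $A$ and $t_*$ such that $\bar Z=Z_{0,t}(0,y)/p_t(y)$ satisfies $\operatorname{Ent}\bar Z\le A$ whenever $t\ge t_*$ and $y/t\in\nabla\lambda(K)$. In particular these variables are uniformly integrable and satisfy Lemma 3 uniformly.*

*Proof.* We first show that the entropy of (5) is convex in $\gamma\in[0,\infty)^n$. This is equivalent to the concavity of mutual information in Gaussian channels [PP].

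Replace $\sqrt{\gamma_i}\xi_i$ by $\zeta_i(\gamma_i)$, where the $\zeta_i$ are independent Brownian motions. Denote the integral (5) by $Y$, and write $Y_i$, $Y_{ij}$ for the same integral with an extra factor $\sigma_i$, $\sigma_i\sigma_j$. In the variable $\gamma_j$ we have $dY=Y_j\,d\zeta_j$ and $dY_i=Y_{ij}\,d\zeta_j$. Since $\sigma$ is bounded, Itô's formula gives
$$\partial_i\operatorname{Ent}Y=\tfrac12\mathbb E\frac{Y_i^2}Y,\qquad\partial_j\partial_i\operatorname{Ent}Y=\tfrac12\mathbb E\Big[Y\Big(\frac{Y_{ij}}Y-\frac{Y_iY_j}{Y^2}\Big)^2\Big].$$
The entrywise square of a covariance matrix is positive semidefinite by Schur's product theorem. This proves convexity.

We now erase the noise in a time slab, a device used in [J3, JL]. Take $\beta'$ and $\alpha$ from (4), and fix $k\ge2$ with $\beta_1=\beta\sqrt{k/(k-1)}\le\beta'$. Divide $[0,t]$ into $k$ equal intervals. Let $\bar Z_j$ be the normalized bridge partition function with coupling $0$ on the $j$th interval and $\beta_1$ elsewhere.

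The average of these $k$ profiles of the squared coupling is the constant $\beta^2$. Apply convexity in a basis whose elements are each supported in one slab, and let $n\to\infty$. This gives
$$\operatorname{Ent}\bar Z\le\frac1k\sum_j\operatorname{Ent}\bar Z_j .$$

Choose $b\in K$ with $v_b=y/t$. Bridge laws do not depend on the tilt. Bounding the kernel across the erased slab by its maximum and using (2), we get for large $t$
$$\bar Z_j\le\frac{\max_zp^b_{t/k}(z)}{p^b_t(y)}\,W'W''\le CW'W''.$$
Here $W'$ and $W''$ are the partition functions before and after the slab, with their endpoints on the slab left free. They are independent. By time reversal and spatial reflection, each has the law of some $W_s^{b,\beta_1}$. So (4) bounds $\mathbb E\bar Z_j^\alpha$, and hence $\operatorname{Ent}\bar Z_j$, uniformly. ∎

## 3. Proof of Theorem A

Fix $b$ at which weak disorder holds, and $f$ of slope $b$. Multiplication by $e^{-b\cdot x-\lambda(b)t}$ transforms the equation into
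$$du=\mathcal Lu\,dt+\beta u\,dB^x_t,\qquad\mathcal Lu(x)=\sum_{\mathsf e}a_{\mathsf e}\big(u(x+\mathsf e)-u(x)\big).$$
In Steps 1–4, $u$ and $w$ denote its solutions from time $0$ with data $1$ and $g=f/f_b$. Thus $\log g(x)=o(|x|)$.

For fixed $t$, let $M$ be the path weight built from the noise read backwards from $t$. For a path functional $H$, write
$$u[H]=E^b_x[MH],\qquad w[H]=E_x^b[Mg(X_t)H].$$
Then $u(x,t)=u[1]$ and $w(x,t)=w[1]$. Put $\langle H\rangle_u=u[H]/u$ and $\langle H\rangle_w=w[H]/w$. By Jensen's inequality, $u$ and $w$ have all positive and negative moments, locally uniformly in $t$. This justifies the expectations below.

Set
$$\Psi(u,w)=u\log(u/w),\qquad F(x,t)=\mathbb E\,\Psi\big(u(x,t),w(x,t)\big),\qquad r=w/u.$$
The function $\Psi$ is homogeneous of degree one. It is convex because, with $\phi(z)=z-1-\log z\ge0$,
$$\Psi(u',w')-\Psi(u,w)-\nabla\Psi(u,w)\cdot(u'-u,w'-w)=u'\phi\Big(\frac{w'/u'}{w/u}\Big).\tag{6}$$

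**Step 1: entropy dissipation.** The noise moves $(u,w)$ radially, and the Hessian of $\Psi$ vanishes in that direction. Itô's formula and (6) therefore show that $F$ is $C^1$ in $t$, with
$$\mathcal LF-\partial_tF=\mathcal D,\qquad\mathcal D(x,t)=\sum_{\mathsf e}a_{\mathsf e}\,\mathbb E\Big[u(x+\mathsf e,t)\,\phi\Big(\frac{r(x+\mathsf e,t)}{r(x,t)}\Big)\Big].\tag{7}$$

**Step 2: a pointwise bound on the dissipation.** Let $N_{\mathsf e}$ count the jumps by $\mathsf e$ up to time $t$, and put $n_{\mathsf e}=N_{\mathsf e}/(a_{\mathsf e}t)-1$. Define
$$J_{\mathsf e}(x,t)=\mathbb E\big[\nabla\Psi(u,w)\cdot(u[n_{\mathsf e}],w[n_{\mathsf e}])\big],$$
with everything evaluated at $(x,t)$. We claim that
$$\mathcal D(x,t)\le-\sum_{\mathsf e}a_{\mathsf e}\big(J_{\mathsf e}(x,t)+J_{-\mathsf e}(x+\mathsf e,t)\big).\tag{8}$$

The Mecke formula for the Poisson process of jumps by $-\mathsf e$ gives
$$E^b_{x+\mathsf e}\big[(1+n_{-\mathsf e})H(X)\big]=\frac1t\int_0^tE^b_x\big[H(X+\mathsf e\mathbf 1_{[0,\tau)})\big]\,d\tau .$$
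The shift on the right does not move the endpoint. By (S3), the pair $(u[1+n_{-\mathsf e}],w[1+n_{-\mathsf e}])$ at $x+\mathsf e$ is thus an average of pairs distributed as $(u,w)(x,t)$. Jensen's inequality followed by (6) gives
$$F(x,t)\ge F(x+\mathsf e,t)+J_{-\mathsf e}(x+\mathsf e,t).\tag{9}$$

Next let $N=\sum_{\mathsf e} N_{\mathsf e}$, $\bar a=\sum_{\mathsf e} a_{\mathsf e}$ and $c>1$. The walk with rates $ca$ has density $H_c=c^Ne^{-(c-1)\bar at}$ with respect to $P^b_x$. By (S1), (S2), Jensen's inequality and (6),
$$F(x,ct)\ge\mathbb E\,\Psi(u[H_c],w[H_c])\ge F(x,t)+\mathbb E\big[\nabla\Psi(u,w)\cdot(u[H_c-1],w[H_c-1])\big].$$
As $c\downarrow1$, the quotient $(H_c-1)/(c-1)$ converges to $N-\bar at=t\sum_{\mathsf e} a_{\mathsf e}n_{\mathsf e}$ and is dominated by $C_t3^N$. Hence
$$\partial_tF(x,t)\ge\sum_{\mathsf e}a_{\mathsf e}J_{\mathsf e}(x,t).\tag{10}$$
Inserting (9) and (10) into (7) proves (8).

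**Step 3: $J_{\mathsf e}(x,t)\to0$ for fixed $x$.** Let
$$\Gamma=1+\log E^b_x\big[g(X_t)^2+g(X_t)^{-2}\big].$$
For every $\epsilon>0$ we have $g(X_t)^{\pm2}\le C_{\epsilon,x} e^{\epsilon N}$, so $\Gamma=o(t)$. Take $t$ so large that $\theta=\sqrt{\Gamma/t}\le1$.

Take $\alpha$ from Lemma 1 and define $q$ by $1/\alpha+2/q=1$. Lemmas 1 and 3 give
$$\|u\|_\alpha+\|\log u\|_q\le C.\tag{11}$$
We repeatedly use the following consequence of Markov's inequality: if $Y\ge0$ and $\mathbb EY\le e^\kappa$ with $\kappa\ge0$, then $\|\log^+Y\|_q\le\kappa+C$. Since $u^2\le w\cdot u[1/g(X_t)]$ by Cauchy–Schwarz, we get
$$\|\log^-w\|_q\le C\Gamma.\tag{12}$$

By Jensen's inequality,
$$\theta t\,\langle|n_{\mathsf e}|\rangle_w\le\log w\big[e^{\theta t|n_{\mathsf e}|}\big]-\log w .$$
Cauchy–Schwarz and the Poisson moment generating function give $\mathbb E\,w[e^{\theta t|n_{\mathsf e}|}]\le e^{C(\Gamma+\theta^2t)}=e^{2C\Gamma}$. Together with (12), and then in the special case $g=1$, this yields
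$$\big\|\langle|n_{\mathsf e}|\rangle_w\big\|_q\le C\sqrt{\Gamma/t},\qquad\big\|\langle|n_{\mathsf e}|\rangle_u\big\|_q\le C/\sqrt t.\tag{13}$$

We also need
$$\|\log w-\mathbb E\log w\|_q=o(\sqrt t).\tag{14}$$
The function $\Lambda(\gamma)=\mathbb E\log E^b_x[e^{\gamma\xi(\chi_X)}g(X_t)]$ is convex on $\mathbb R$. Jensen's inequality gives $\Lambda(\gamma)\le\Gamma+\gamma^2t/2$, and (12) gives $\Lambda(\beta)\ge\beta^2t/2-C\Gamma$. Let $\mathcal O=\|\langle\chi_X\rangle_w\|^2\in[0,t]$. By Gaussian integration by parts and convexity,
$$\beta(t-\mathbb E\mathcal O)=\Lambda'(\beta)\ge\frac{\Lambda(\beta)-\Lambda(\beta-\theta)}\theta\ge\beta t-C\sqrt{\Gamma t}.$$
Thus $\mathbb E\mathcal O=o(t)$.

The gradient of $\log w$ with respect to the noise has squared norm $\beta^2\mathcal O\le\beta^2t$. So the Gaussian Poincaré inequality gives $\operatorname{Var}(\log w)=o(t)$, and Gaussian concentration gives $\|\log w-\mathbb E\log w\|_{2q}\le C\sqrt t$. Interpolation proves (14).

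Finally, $\nabla\Psi=(1+\log u-\log w,\,-u/w)$ and $\mathbb E\,u[n_{\mathsf e}]=0$. Therefore
$$J_{\mathsf e}=\mathbb E\Big[u\,\langle n_{\mathsf e}\rangle_u\big(\log u-(\log w-\mathbb E\log w)\big)\Big]-\mathbb E\big[u\,\langle n_{\mathsf e}\rangle_w\big].$$
This tends to zero by Hölder's inequality, (11), (13) and (14).

**Step 4: synchronization.** By (8), $\mathcal D(x,t)\to0$ for every $x$. The variables $\log u(x,t)$ are tight by (11). Hence $r(x+\mathsf e,t)/r(x,t)\to1$ in probability. Multiplying along a lattice path from $0$ to $y$ and undoing the transformation gives
$$\delta(f,t):=\mathbb E\Big[1\wedge\Big|\frac{u^0_f(y,t)}{u^0_f(0,t)}-\frac{u^0_{f_b}(y,t)}{u^0_{f_b}(0,t)}\Big|\Big]\longrightarrow0 .\tag{15}$$

**Step 5: conclusion.** For each $(x,t)$, the limit $V^b(x,t)$ exists almost surely and in $L^1$ by Lemma 1, and it is positive by Lemma 3. For fixed $s<t$, Fatou's lemma gives $V^b(y,t)\ge\sum_xV^b(x,s)Z_{x,s}^{y,t}$. Both sides have the same mean, so they agree almost surely. Evolving from integer times therefore defines a version that is a global solution. Since $\log W^b_\infty$ has all moments, Borel–Cantelli shows that $V^b(\cdot,t)$ has slope $b$.

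The difference $e^{-b\cdot y-\lambda(b)t}(u^0_{f_b}-V^b)(y,t)$ has the law of $W^b_t-W^b_\infty$. With (11) and (15), this proves part 1.

Now let $u$ be as in part 2, and let $\varrho$ be the law of its normalized profile. By independence,
$$\mathbb E\Big[1\wedge\Big|\frac{u(y,t)}{u(0,t)}-\frac{u^s_{f_b}(y,t)}{u^s_{f_b}(0,t)}\Big|\Big]=\int\delta(f,t-s)\,\varrho(df).$$
The right side tends to zero as $s\to-\infty$ by dominated convergence. So almost surely $u(\cdot,t)$ is proportional to $V^b(\cdot,t)$ at every integer $t$. By linearity, $u$ is a constant multiple of $V^b$. ∎

## 4. Almost sure comparison of polymer bridges

Constants may now depend on a compact set $K\subset\mathcal W$ and, in almost sure statements, on the noise. We discard the null sets arising from a countable exhaustion of $\mathcal W$ by compact sets and from all integer time shifts. Write $[z]$ for a lattice point nearest to $z\in\mathbb R^d$.

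### 4.1 Kernel bounds

For $s<t$ put $\tau=t-s$ and $R=2+|s|+|t|+|x|+|y|$. Almost surely, for all **integers** $s<t$ and all $x,y$,
$$\begin{aligned}Z_{s,t}(x,y)&\le CR^{2d+3}p_\tau(y-x),\\ Z_{s,t}(x,y)&\ge cR^{-1}p_\tau(y-x)\qquad\text{if }\tau\ge t_*\text{ and }(y-x)/\tau\in\nabla\lambda(K).\end{aligned}\tag{16}$$
The first line holds because $\sum_{s<t,\,x,y} R^{-2d-3}Z_{s,t}(x,y)/p_\tau(y-x)$ has finite mean. The second follows from Proposition 4, Lemma 3 and Borel–Cantelli. If $\mathcal W=\mathbb R^d$, we may also take $K=\mathbb R^d$ in (16).

**Lemma 5.** *Almost surely the following hold for all $b\in K$, all real $s<t$ and all $x,y$, where $\rho=|y-x-\tau v_b|$:*
$$Z_{s,t}(x,x)\ge R^{-C}\qquad\text{if }\tau\le1,\tag{17}$$
$$Z^b_{s,t}(x,y)\le R^Ce^{-c\min\{\rho,\,\rho^2/\tau\}},\tag{18}$$
$$Z^b_{s,t}(x,y)\ge R^{-C}e^{-C\rho^2/\tau}\qquad\text{if }\tau\ge C\text{ and }\rho\le c\tau.\tag{19}$$

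*Proof.* By Borel–Cantelli, the oscillation of $\omega^x$ on $[j,j+2]$ is $O(\log(2+|x|+|j|))$. Keeping only the constant path gives (17).

For $s'\le s<t\le t'$ we have $Z_{s',t'}(x,y)\ge Z_{s',s}(x,x)Z_{s,t}(x,y)Z_{t,t'}(y,y)$. Hence
$$R^{-C}Z_{\lceil s\rceil,\lfloor t\rfloor}(x,y)\le Z_{s,t}(x,y)\le R^CZ_{\lfloor s\rfloor,\lceil t\rceil}(x,y),$$
where the first inequality is used only for large $\tau$.

With (1) and (16), this gives $Z^{b'}_{s,t}(x,y)\le R^C$ for $b'$ in any bounded set. Using also (2), it gives $Z^{b'}_{s,t}(x,y)\ge R^{-C}$ when $\tau$ is large, $v_{b'}=(y-x)/\tau$, and $b'$ lies in a fixed compact neighbourhood of $K$ in $\mathcal W$.

By (1),
$$Z^b_{s,t}(x,y)=Z^{b+\eta}_{s,t}(x,y)\exp\Big(-\eta\cdot(y-x-\tau v_b)+\tau\big[\lambda(b+\eta)-\lambda(b)-\eta\cdot v_b\big]\Big).$$
For $|\eta|\le1$ the square bracket lies in $[0,C|\eta|^2]$. Optimizing over such $\eta$ gives (18). For (19), choose $\eta$ with $v_{b+\eta}=(y-x)/\tau$, so that $|\eta|\le C\rho/\tau$. ∎

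Let $\mu_x^{y,t}$ be the polymer bridge from $(x,0)$ to $(y,t)$, that is, the walk bridge reweighted by $M_{0,t}$. Write $\mu^{y,t}=\mu_0^{y,t}$. For any $b$,
$$\mu_x^{y,t}(X_s=z)=\frac{Z^b_{0,s}(x,z)\,Z^b_{s,t}(z,y)}{Z^b_{0,t}(x,y)}.\tag{20}$$
Given $X_s=z$, the path up to time $s$ has law $\mu_x^{z,s}$.

Let $\|\cdot\|_s$ denote total variation distance between path laws restricted to $[0,s]$. For two bridges from the same point, it equals the total variation distance between their laws of $X_s$.

Inserting (18) and (19) into (20) gives a straightness estimate. For all large $t$, uniformly in $0<s\le t$, $|x|\le t$, $b\in K$ and $|y-x-tv_b|\le\sqrt t$,
$$\mu_x^{y,t}\big(|X_s-x-sv_b|>\sqrt t\log t\big)\le1/t.\tag{21}$$

### 4.2 The exchange estimate

**Proposition 6.** *For compact $K\subset\mathcal W$ there is $\vartheta>0$ such that, almost surely, for all large $T=4^m$,*
$$\|\mu^{y,T}-\mu^{y',T}\|_{\sqrt T}\le T^{-\vartheta}\qquad\text{whenever }y/T\in\nabla\lambda(K)\text{ and }|y-y'|\le\sqrt T.$$

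*Proof.* **Good pairs.** Fix $b\in K$ and constants $L,A\ge1$, to be chosen below. Put $t_k=2^k$, $s_k=3t_k/2$ and $Z_k=Z^b_{t_k,t_{k+1}}$. Define the lattice balls
$$Q_k=\{x:|x-t_kv_b|\le L\sqrt{t_k}\},\qquad D_k=\{w:|w-s_kv_b|\le\sqrt{t_k}\}.$$
Call $(x,z)$ *$k$-good* if it lies in $Q_k\times Q_{k+1}$ and satisfies:

- $Z_k(x,z)\le At_k^{-d/2}$;
- $Z^b_{t_k,s_k}(x,w)\ge A^{-1}t_k^{-d/2}$ for at least two thirds of the $w\in D_k$;
- $Z^b_{s_k,t_{k+1}}(w,z)\ge A^{-1}t_k^{-d/2}$ for at least two thirds of the $w\in D_k$.

Goodness depends only on the noise increments in $[t_k,t_{k+1}]$.

Suppose $(x,z)$ and $(x',z')$ are $k$-good. Summing over midpoints shows that $Z_k(x',z)$ and $Z_k(x,z')$ are both at least $\frac13|D_k|A^{-2}t_k^{-d}$. Thus, for large $k$ and a deterministic $\kappa=cA^{-6}\in(0,1)$,
$$Z_k(x',z)Z_k(x,z')\ge\kappa\,Z_k(x,z)Z_k(x',z').\tag{22}$$

Given $L$ and $\epsilon\in(0,1)$, we can choose $A$ so that, for all large $k$, all $b\in K$ and all $(x,z)\in Q_k\times Q_{k+1}$,
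$$\mathbb E\big[Z_k(x,z);\,(x,z)\text{ is not }k\text{-good}\big]\le\epsilon\,p^b_{t_k}(z-x).\tag{23}$$
To see this, note that all the velocities involved lie in a compact subset of $\nabla\lambda(\mathcal W)$. By (2), all the corresponding walk kernels are of order $t_k^{-d/2}$. Markov's inequality handles the first condition. For the other two, apply Markov's inequality to the number of failing midpoints, using Proposition 4 and Lemma 3. So the probability of not being good tends to zero uniformly as $A\to\infty$. The uniform integrability in Proposition 4 now gives (23).

**Most pairs along every bridge are good.** Let $\mathcal B$ be the set of paths for which $(X_{t_k},X_{t_{k+1}})$ fails to be $k$-good for at least $m/3$ values of $k\in[m,2m)$. On $\mathcal B$, one of two things happens:

1. $X_{t_k}\notin Q_k$ for at least $m/12$ values of $k\in[m,2m]$;
2. at least $m/6$ of the pairs lie in $Q_k\times Q_{k+1}$ but are not good.

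For the first alternative, define
$$\zeta_m=\frac{|X_{t_m}-t_mv_b|}{\sqrt{t_m}},\qquad\zeta_k=\frac{|X_{t_k}-X_{t_{k-1}}-t_{k-1}v_b|}{\sqrt{t_k}}\quad(m<k\le2m).$$
Under $P^b$ these variables are independent, and $E^be^{\zeta_k}\le C_0$ with $C_0$ depending only on $K$. Also
$$\frac{|X_{t_k}-t_kv_b|}{\sqrt{t_k}}\le\sum_{j=m}^k2^{-(k-j)/2}\zeta_j.$$
Summing over $k$ shows that the first alternative forces $\sum_k\zeta_k\ge Lm/48$.

For the second alternative, sum over the possible sets of indices, and use (23) and the independence of the time blocks. Altogether,
$$\mathbb E\,E^b[M_{0,T};\mathcal B]\le C_0^{m+1}e^{-Lm/48}+2^m\epsilon^{m/6}.$$
Choose $L$ large, $\epsilon$ small, and then $A$, so that this is at most $T^{-2d-3}$ for large $m$.

There are $O(T^d)$ slopes $b\in K$ with $Tv_b\in\mathbb Z^d$. By Markov's inequality and Borel–Cantelli, almost surely $E^b[M_{0,T};\mathcal B]\le T^{-d-2}$ for all of them once $m$ is large.

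Given $y$ and $y'$, take $b$ with $v_b=y/T$. By (2) and (16), applied to a neighbourhood of $K$, both $Z^b_{0,T}(0,y)$ and $Z^b_{0,T}(0,y')$ are at least $cT^{-1-d/2}$. Hence, for large $m$,
$$\mu^{y,T}(\mathcal B)\le1/T,\qquad\mu^{y',T}(\mathcal B)\le1/T.\tag{24}$$

**Cancellation.** For $S\subset\mathbb Z^d$, define
$$\varphi_m(x,x')=Z^b_{0,t_m}(0,x)\,Z^b_{0,t_m}(0,x')\,\big(\mathbf 1_S(x)-\mathbf 1_S(x')\big),$$
$$\varphi_{k+1}(z,z')=\sum_{x,x'}\varphi_k(x,x')\,Z_k(x,z)\,Z_k(x',z').$$
The sums converge absolutely by the semigroup property, and every $\varphi_k$ is antisymmetric. The quantity
$$\min\{Z_k(x,z)Z_k(x',z'),\ Z_k(x',z)Z_k(x,z')\}$$
is symmetric in $x,x'$, so it can be subtracted from the kernel without changing the sum. By (22),
$$|\varphi_{k+1}(z,z')|\le\sum_{x,x'}|\varphi_k(x,x')|\,Z_k(x,z)Z_k(x',z')\Big(1-\kappa\mathbf 1\{(x,z)\text{ and }(x',z')\text{ are }k\text{-good}\}\Big).$$
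Iterate up to $t_{2m}=T$, evaluate at $(y,y')$, and divide by $Z^b_{0,T}(0,y)Z^b_{0,T}(0,y')$. This gives
$$\big|\mu^{y,T}(X_{t_m}\in S)-\mu^{y',T}(X_{t_m}\in S)\big|\le\int(1-\kappa)^{I}\,d\big(\mu^{y,T}\otimes\mu^{y',T}\big),$$
where $I$ counts the $k\in[m,2m)$ at which both paths have a good pair.

If neither path lies in $\mathcal B$, then $I\ge m/3$. By (24), the right side is at most $2/T+(1-\kappa)^{m/3}$, uniformly in $S$. Since $t_m=\sqrt T$, the proposition follows. ∎

## 5. Proof of Theorem B

We work with a fixed noise for which the conclusions of §4 hold.

### Part 1: construction and continuity

Let $b\in K$, $T=4^m\le t\le4T$ and $|y-tv_b|\le\sqrt t$. On $[0,T]$, the measure $\mu^{y,t}$ is a mixture of the measures $\mu^{z,T}$. By (21), all but $1/t$ of the mixing mass is on $|z-Tv_b|\le\sqrt t\log t$.

Each such $z$ is joined to $[Tv_b]$ by $O(\log T)$ steps of length at most $\sqrt T$. Proposition 6, applied to a neighbourhood of $K$, gives, after decreasing $\vartheta$,
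$$\|\mu^{y,t}-\mu^{[Tv_b],T}\|_{\sqrt T}\le CT^{-\vartheta}.$$
Taking $t=4T$ and $y=[4Tv_b]$ shows that $\mu^{[Tv_b],T}$ is Cauchy in every $\|\cdot\|_s$ as $m\to\infty$. Call the resulting consistent family of laws $\mu^b$. Summing the errors, we obtain for large $t$
$$\|\mu^{y,t}-\mu^b\|_{\sqrt t/2}\le Ct^{-\vartheta}\qquad\text{if }b\in K\text{ and }|y-tv_b|\le\sqrt t.\tag{25}$$
If $b,b'\in K$ and $|b-b'|\le ct^{-1/2}$, the point $y=[tv_b]$ is admissible in (25) for both slopes. Hence $\|\mu^b-\mu^{b'}\|_s\le C_s|b-b'|^{2\vartheta}$. Combining this with (25), for every $s$,
$$\|\mu^{y,t}-\mu^b\|_s\to0\qquad\text{whenever }t\to\infty\text{ and }y/t\to v_b.\tag{26}$$

By (20), for $s>0$,
$$\frac{Z_{s,t}(x,y)}{Z_{0,t}(0,y)}\longrightarrow h^b(x,s):=\frac{\mu^b(X_s=x)}{Z_{0,s}(0,x)}.\tag{27}$$
For $0<s<s'$, convergence in total variation preserves the identity
$$\mu(X_s=x)=\sum_z\mu^{z,s'}(X_s=x)\,\mu(X_{s'}=z),$$
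which the bridges satisfy. So $h^b$ is harmonic on $s>0$, and therefore strictly positive there.

Now repeat the construction with root $(0,-j)$, for $j\in\mathbb N$, and divide the resulting limit by its value at $(0,0)$. This shows that the ratio in (27) converges for every real $s$. The limit $h^b$ is positive, harmonic and locally Hölder in $b$. Setting $U^b(x,t)=h^b(x,-t)$ proves part 1.

The limit formula also shows that moving the time origin to another integer changes $h^b$ only by a constant factor. We use this freely below.

### Part 2: growth

Fix $b\in\mathcal W$ and put $g_t(y)=e^{-b\cdot y+\lambda(b)t}h^b(y,t)$, so that $g_0=Z^b_{0,t}g_t$. Let $T=4^m$ be large and $|x|\le T$. By part 1, as $n\to\infty$, the law of $X_T$ under $\mu_x^{[4^nv_b],4^n}$ converges pointwise to
$$\pi_{x,T}(y)=Z^b_{0,T}(x,y)\,g_T(y)/g_0(x).$$

Apply (21) successively at $t=4^n,4^{n-1},\dots,4T$, with $s=t/4$. At each stage, condition on $X_t$ and use the slope whose velocity is $(X_t-x)/t$. Except with probability $1/t$, this velocity changes by at most $4t^{-1/2}\log t$. These changes sum to $O(T^{-1/2}\log T)$, so the slopes stay in a fixed compact neighbourhood of $b$ in $\mathcal W$. Consequently
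$$\pi_{x,T}\big(|y-x-Tv_b|\le C\sqrt T\log T\big)\ge1-1/T.\tag{28}$$

Let $|x|,|x'|\le\sqrt T$. For $y$ in the set in (28), the bounds (18) and (19) give $Z^b_{0,T}(x,y)\le e^{C\log^2T}Z^b_{0,T}(x',y)$. Multiplying by $g_T(y)$ and summing over that set yields
$$g_0(x)\le2e^{C\log^2T}g_0(x').$$
Use this in both directions, with one of the two points at the origin and $T$ of order $|x|^2$. We obtain $\log g_0(x)=O(\log^2|x|)$.

The same holds at every integer time. For $j\le s\le j+1$ we have
$$Z_{s,j+1}(x,x)\,h^b(x,j+1)\le h^b(x,s)\le h^b(x,j)/Z_{j,s}(x,x),$$
so (17) extends the estimate to all real times.

### Parts 3 and 4: attraction and uniqueness

Both parts follow from one observation. Suppose that functions $g_t\ge0$ satisfy, for large $t$,
$$g_t(y)\le C_\delta e^{\delta(t+|y|)}\ \text{ for every }\delta>0,\qquad S_t:=\sum_yZ^b_{0,t}(0,y)g_t(y)\ge e^{-o(t)}.\tag{29}$$
For fixed $\epsilon\in(0,1)$, consider the terms with $\rho=|y-tv_b|\ge\epsilon t$. For these, $\min\{\rho,\rho^2/t\}\ge\epsilon\rho$ and $t+|y|\le C\rho/\epsilon$. By (18), with $\delta$ small, their total contribution to $S_t$ is exponentially small in $t$. So (26) gives, for every $s$,
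$$\Big\|\frac1{S_t}\sum_yZ^b_{0,t}(0,y)\,g_t(y)\,\mu^{y,t}-\mu^b\Big\|_s\longrightarrow0.\tag{30}$$

For part 3, take $g_t=f/f_b$. The upper bound in (29) is immediate, and the single term $y=[tv_b]$ gives the lower bound by (19). The mixture in (30) gives the event $\{X_s=x\}$ the mass
$$Z_{0,s}(0,x)\,u_f^{-t}(x,-s)/u_f^{-t}(0,0).$$
Hence $u_f^{-t}(x,-s)/u_f^{-t}(0,0)\to h^b(x,s)$ for $s>0$. Moving the root to $(0,-j)$ and taking a quotient covers all real $s$.

For part 4, assume $u\not\equiv0$ and put $h(x,s)=u(x,-s)$. We have $h(x,s')\le h(x,s)/Z_{s,s'}(x,x)$ for $s<s'$. By (17), the growth bound therefore holds for $h$ at every integer time $s\ge-t_0$. After moving the time origin, we may assume that it holds at $0$.

Put $g_t(y)=e^{-b\cdot y+\lambda(b)t}h(y,t)$. Then $g_0=Z^b_{0,t}g_t$, so $S_t=h(0,0)>0$. With $x=y-[tv_b]$, (19) gives
$$g_t(y)\le\frac{g_0(x)}{Z^b_{0,t}(x,y)}\le(t+|y|)^C\,g_0(y-[tv_b]).$$
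Since $g_0(x)\le e^{o(|x|)}$, condition (29) holds.

For $0<s<t$, the mixture in (30) gives $\{X_s=x\}$ the mass $Z_{0,s}(0,x)h(x,s)/h(0,0)$, which does not depend on $t$. Thus $h=h(0,0)h^b$ for $s>0$, and by harmonicity for all $s$.

### Part 5: classification

Let $\mathcal W=\mathbb R^d$ and let $h$ be harmonic with $h(0,0)=1$. The mixtures $\sum_yZ_{0,T}(0,y)h(y,T)\mu^{y,T}$ form a consistent family of probability laws, which we call $\mu^h$. We first show that $X_T/T$ is tight under $\mu^h$ as $T$ runs through powers of $4$.

For arbitrary $y$, put $S=T+|y|$ and choose $b$ with $v_b=y/T$. By (2), $p^b_T(y)\ge cS^{-d/2}$ for large $T$. Then (20) and (16), with $K=\mathbb R^d$, give
$$\mu^{y,T}(X_{T/4}=z)\le(S+|z|)^C\,p^b_{T/4}(z).$$
By (3), for all large $T$ and **all** $y$,
$$\mu^{y,T}\big(|X_{T/4}-y/4|>S^{2/3}\big)\le1/T.$$
Outside this event,
$$1+\frac{|X_{T/4}|}{T/4}\ge\Big(1+\frac{|y|}T\Big)\big(1-4T^{-1/3}\big).$$
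Both errors are summable over powers of $4$. Iterating, we find $T_0$ such that, for all $T=4^m\ge T_0$ and all $y$,
$$\mu^{y,T}\Big(1+\frac{|X_{T_0}|}{T_0}\ge\frac12\Big(1+\frac{|y|}T\Big)\Big)\ge\frac12 .$$
Therefore $\mu^h(|X_T|/T\ge A)\le2\mu^h(1+|X_{T_0}|/T_0\ge A/2)$, which proves tightness.

Let $\nu$ be a subsequential weak limit of the laws of $(\nabla\lambda)^{-1}(X_T/T)$ under $\mu^h$. For $0<s<T$,
$$h(x,s)=\sum_y\mu^h(X_T=y)\,\frac{Z_{s,T}(x,y)}{Z_{0,T}(0,y)} .$$
The ratio is bounded by $1/Z_{0,s}(0,x)$. By (25), it converges locally uniformly in the slope to the continuous function $b\mapsto h^b(x,s)$. Hence $h(x,s)=\int h^b(x,s)\,\nu(db)$ for $s>0$. Harmonicity and Tonelli's theorem extend this to all $s$.

For uniqueness, any representing measure $\nu$ satisfies $\mu^h=\int\mu^b\,\nu(db)$. By (28) with $x=0$, we have $X_T/T\to v_b$ in $\mu^b$-probability for every $b$. So $\nu$ is the limit law of $(\nabla\lambda)^{-1}(X_T/T)$ under $\mu^h$, and is determined by $h$. ∎

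### Proof of Corollary C

By the ergodic theorem, almost surely there is $A<\infty$ such that $\{n:u(0,n)\le A\}$ has positive density. For large $|x|$, this set contains some $n\in[|x|^2,2|x|^2]$. By (19) with $b=0$,
$$u(x,0)\le\frac{u(0,n)}{Z_{-n,0}(0,x)}\le|x|^C.$$
Now apply part 4 of Theorem B. ∎

## References

- [BFS] E. Bates, W.-T. L. Fan, T. Seppäläinen, *Intertwining the Busemann process of the directed polymer model*, arXiv:2307.10531.
- [BK] Y. Bakhtin, K. Khanin, *On global solutions of the random Hamilton–Jacobi equations and the KPZ problem*, Nonlinearity 31 (2018).
- [BL] Y. Bakhtin, L. Li, *Thermodynamic limit for directed polymers and stationary solutions of the Burgers equation*, Comm. Pure Appl. Math. 72 (2019).
- [Ch] H. Chen, *Martin boundary and invariant fields of multiplicative SHE*, arXiv:2602.16126.
- [CM] R. Carmona, S. Molchanov, *Parabolic Anderson problem and intermittency*, Mem. Amer. Math. Soc. 518 (1994).
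- [Eh] A. Ehrhard, *Symétrisation dans l'espace de Gauss*, Math. Scand. 53 (1983).
- [FJ] R. Fukushima, S. Junk, *On large deviation rate functions for a continuous-time directed polymer in weak disorder*, Electron. Commun. Probab. 26 (2021).
- [GH] A. Greven, F. den Hollander, *Phase transitions for the long-time behavior of interacting diffusions*, Ann. Probab. 35 (2007).
- [HKN] T. Hurth, K. Khanin, B. Navarro Lameda, *On global solutions to the semidiscrete stochastic heat equation*, arXiv:2605.23222.
- [J1] S. Junk, *Comparison of partition functions in a space-time random environment*, J. Stat. Phys. 181 (2020).
- [J2] S. Junk, *New characterization of the weak disorder phase of directed polymers in bounded random environments*, Comm. Math. Phys. 389 (2022).
- [J3] S. Junk, *Local limit theorem for directed polymers beyond the $L^2$-phase*, arXiv:2307.05097.
- [JKKM] M. Joseph, D. Khoshnevisan, K. Kim, C. Mueller, *The ergodic theory of SPDEs in a weak-noise regime*, arXiv:2603.18384.
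- [JL] S. Junk, H. Lacoin, *Local limit theorem for directed polymers in a random environment in the full weak disorder regime*, arXiv:2611.02998.
- [Ki] Y. Kifer, *The Burgers equation with a random force and a general model for directed polymers in random environments*, Probab. Theory Related Fields 108 (1997).
- [KM] S. Karlin, J. McGregor, *Coincidence probabilities*, Pacific J. Math. 9 (1959).
- [Li] L. Li, *Global solutions for continuous-time Burgers equations and infinite-volume polymer measures*, arXiv:2611.08355.
- [LY] P. Li, S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).
- [Ne] C. M. Newman, *A surface view of first-passage percolation*, Proc. ICM Zürich 1994, Birkhäuser (1995).
- [PP] M. Payaró, D. P. Palomar, *Hessian and concavity of mutual information, differential entropy, and entropy power in linear vector Gaussian channels*, arXiv:0903.1945.
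- [PV] G. Paouris, P. Valettas, *A Gaussian small deviation inequality for convex functions*, Ann. Probab. 46 (2018).
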